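\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\BB{\mathcal B}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[The halting problem for planar sandpiles]{The halting problem for planar sandpiles via smoothing of superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sandpile model, halting problem, discrete superharmonic functions, smoothing}

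\begin{abstract}
Take a doubly periodic sandpile on a doubly periodic plane graph, for example on $\ZZ^2$, and add or remove finitely many grains. We prove that one can decide whether the relaxation stops after finitely many topplings. This was conjectured by H.~Cairns, who showed that the same problem on $\ZZ^3$ is undecidable.

The proof extends the {\it smoothing} procedure of N.~Kalinin and M.~Shkolnikov to arbitrary periodic backgrounds. We show that an infinite sequence of finite waves builds a {\it pyramid}, made of finitely many periodic faces joined by ridges of bounded width. A pyramid of this kind can be detected by a finite computation.
\end{abstract}
\maketitle

\section{Introduction}

H.~Cairns~\cite{cairns} proved that a periodic sandpile on $\ZZ^3$ with finitely many extra grains can simulate a Turing machine. In particular, no algorithm decides whether it halts. She conjectured that for periodic planar sandpiles, with finitely many grains added or removed, halting is decidable \cite[Section 2.5]{cairns}. The conjecture was motivated by the behavior of planar monotone circuits and by the theorem of A.~Gajardo and E.~Goles~\cite{GG} that sandpile signals on $\ZZ^2$ cannot cross.

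The closest previous result is due to E.~Lupercio~\cite{lup}. For finite additions to a periodic state on $\ZZ^2$ he proved that a bounded toppling function is definable in Presburger arithmetic, and deduced that one can decide whether a given vertex topples. He left open whether one can decide that the total number of topplings is finite. Sufficient conditions for an infinite relaxation on particular backgrounds were found earlier in \cite{FLP,BR}.

We prove the conjecture for all undirected periodic plane graphs. Our main tool comes from the work of N.~Kalinin and M.~Shkolnikov~\cite{KS} on sandpile solitons. The results of \cite{lup} are not used.

\subsection{Periodic sandpiles in the plane}
A {\it periodic plane graph} $G$ is a connected graph drawn in $\RR^2$ with straight edges, rational vertices and no crossings, which is invariant under $\ZZ^2$ and has finitely many orbits of vertices and edges. We denote its set of vertices also by $G$.

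A {\it state} is a function $H:G\to\ZZ$. A vertex $x$ is {\it unstable} if $H(x)\geq\deg x$. It may then {\it topple}, giving one grain to each neighbor. If each $x$ topples $u(x)$ times, the result is $H+\Delta u$, where
$$\Delta u(x)=\sum_{y\sim x}\big(u(y)-u(x)\big).$$
A state {\it halts} if finitely many topplings make it stable. By the abelian property \cite{dhar}, this happens if and only if it admits no infinite sequence of topplings.

\begin{theorem}[See Section~\ref{sec_main} for the proof]\label{th_main}
There is an algorithm which takes a periodic plane graph $G$, a doubly periodic state $b$ on $G$, and a state $H$ equal to $b$ outside a given finite set, and decides whether $H$ halts.
\end{theorem}

A relaxation splits into waves, and it can fail to halt in two ways. One wave may be infinite, as for $b\equiv3$ on $\ZZ^2$ with one extra grain. Or there may be infinitely many finite waves. The second case is the main difficulty.

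\begin{example}\label{ex}
Replace each edge $vv'$ of $\ZZ^2$ by a path $v,a,m,a',v'$, and attach a small triangle to each of the edges $va$, $v'a'$. Let $b=0$ at the midpoints $m$ and $b=\deg-1$ elsewhere. Add a grain at the origin. After $k$ waves a vertex $v\in\ZZ^2$ has toppled $\max(k-|v|_1,0)$ times. So the waves build a growing pyramid and never stop.
\end{example}

\subsection{Superharmonic functions}
In \cite{KS} one takes the minimum of several linear functions on $\ZZ^2$ and lowers it as far as possible among integer-valued superharmonic functions. This process stabilizes. Otherwise a large linear piece would appear, and its slope would be a lattice point which the Newton polygon does not have.

We use the same mechanism with the inequality $\Delta f\leq\deg-1-b$. Linear functions are replaced by linear functions with a periodic correction. The Newton polygon is replaced by a polygon $K$ of slopes which can be reached from a flat background. This polygon is bounded when $H$ does not halt, and it is maximal by construction. If the smoothing of a face or a ridge did not stabilize, we would produce a new slope and enlarge $K$. It follows that every infinite sequence of finite waves behaves as in Example~\ref{ex}. Only the ridges of the pyramid remain to be examined, and they are one-dimensional.

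\section{Smoothing, its relation to halting}

If $b$ is unstable, then $H$ does not halt. So we assume that $b$ is stable. Let $\Lambda\subset\ZZ^2$ be a lattice of periods of $b$; {\it orbit} means $\Lambda$-orbit. We assume that $0\in G$. The {\it core} is a fixed finite set containing $0$ and all vertices where $H\ne b$.

We write $B_s$ for the ball of radius $s$ about $0$, and use the same symbol for a plane region and the set of vertices in it. The number $\ell$ exceeds the length of every edge. The letter $C$ denotes varying constants, and $a_+=\max(a,0)$.

\begin{definition}
The {\it slack} of $f:G\to\ZZ$ is $D_f=\deg-1-b-\Delta f$. The function $f$ is {\it admissible} at $x$ if $D_f(x)\geq0$. A set $F$ {\it holds} its point $x$ (for $f$) if at most $D_f(x)$ neighbors of $x$ lie outside $F$. A {\it fort} of $f$ is a nonempty set which holds all its points. A fort is {\it full} if it meets every orbit. An {\it $H$-fort} is defined in the same way, with $H$ in place of $b$.
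\end{definition}

Finite forts are the forbidden subconfigurations of \cite{dhar}; we take the name from \cite{lup}. If $F$ holds $x$, then so does any larger set, and so does the connected component of $x$ in $F$.

\begin{lemma}\label{lem_basic}
(a) If $f$ is admissible and $F$ is its fort, then $f-\one_F$ is admissible.

(b) If $g$ is admissible at $x$, $g(x)=f(x)$, and $g\geq f$ at the neighbors of $x$, then $\{g=f\}$ holds $x$ for $f$.

(c) Let $Y$ be a union of components of $\{g<f\}$. If $g$ is admissible on $Y$ and $f$ is admissible off $Y$, then the function equal to $g$ on $Y$ and to $f$ elsewhere is admissible. In particular, the minimum of admissible functions is admissible.
\end{lemma}
\begin{proof}
At $x\in F$ the number $-\Delta\one_F(x)$ counts the neighbors outside $F$, and elsewhere it is nonpositive. This gives (a). In (b), the number of neighbors with $g>f$ is at most $\Delta(g-f)(x)\leq D_f(x)$. In (c), the new function is at most $f$ everywhere, and at most $g$ on $Y$ and its neighbors.
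\end{proof}

\begin{definition}[cf.~\cite{KS}]
For an admissible $f$, let $\Theta(f)$ be the set of admissible $g\leq f$ which differ from $f$ on a finite set. The {\it smoothing of $f$ stabilizes} if the functions $f-g$, $g\in\Theta(f)$, are uniformly bounded. In this case the pointwise minimum of $\Theta(f)$ is the {\it canonical smoothing} of $f$.
\end{definition}

Unlike \cite{KS}, we allow only finite modifications. Since $\Theta(f)$ is closed under minima, the canonical smoothing agrees with a member of $\Theta(f)$ on any given finite set. Hence it is admissible and, by Lemma~\ref{lem_basic}(a), has no finite forts.

\begin{definition}
A function $g:G\to\RR$ has {\it slope} $t$ if $g(x+\lambda)=g(x)+t\cdot\lambda$ for all $\lambda\in\Lambda$. A {\it plane} is an admissible function which has a slope. A real function $g$ is a {\it ramp} for $f$ at $x$ if at most $D_f(x)$ neighbors $y$ of $x$ satisfy $g(y)>g(x)$. For a plane $\phi$, let $T(\phi)$ be the set of slopes of its ramps.
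\end{definition}

\begin{remark}\label{rem_ramp}
A minimum of ramps is a ramp, and so is a nondecreasing function of a ramp. If a ramp $g$ for $f$ changes by at most $1$ along each edge, then $f+\lfloor g\rfloor$ is admissible. Any Lipschitz ramp can be scaled to satisfy this condition. We use these facts without further reference.
\end{remark}

\begin{definition}
Let $e\in\Lambda\setminus\{0\}$. An {\it $e$-line} is a set $x+\ZZ e$. An {\it $e$-strip} $Q$ is the closed region between two lines parallel to $e$. A vertex of $Q$ is {\it inner} if all its neighbors are in $Q$. A {\it staircase} for $f$ on $Q$ is a function $g:Q\to\ZZ$ which is a ramp at the inner vertices, changes by at most $1$ along edges, and satisfies $g(x+e)=g(x)-1$.

A plane {\it conducts along $e$} if it has no staircase on some $e$-strip. The background $b$ is {\it conducting} if the plane $0$ conducts along some $e$.
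\end{definition}

For a given strip, the existence of a staircase is a finite check.

\begin{definition}
A {\it $t$-cap of height $r$} for a plane is a finite set $F$ such that, for some $a\in\RR$, $F$ holds all its points with $t\cdot x>a$ and contains a point with $t\cdot x\geq a+r$.
\end{definition}

Let $K$ be a rational convex polygon with $0\in\inter K$. Denote its vertices by $p_i$ and put $\Psi(x)=\min_ip_i\cdot x$. Let $p_i+t_i$ and $p_i+t_i'$ be the vertices adjacent to $p_i$. Define
$$N_i=\{x\mid\Psi(x)=p_i\cdot x\},\qquad\Sigma_i(a)=\{x\mid t_i\cdot x>a,\ t_i'\cdot x>a\}.$$
Thus $\Sigma_i(a)$ is a translate of the interior of the cone $N_i$. Once $K$ is fixed, we enlarge $\ell$ so that $t_i\cdot x$ and $t_i'\cdot x$ change by less than $\ell$ along each edge.

\begin{definition}
A {\it frame} is such a polygon together with planes $\phi_i$ of slopes $p_i$ and a number $r$, such that each $\phi_i$ conducts along some $e_i\in N_i$ and has no $t_i$-caps and no $t_i'$-caps of height $r$. Here $\Lambda$ may be replaced by a sublattice of finite index. We write $\Pi=\min_i\phi_i$.

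Let $B_s$ contain the core. A {\it pyramid of width $s$} over the frame is a function $\theta:G\to\ZZ$ such that
\begin{itemize}
\item $|\theta-\Pi|\leq s$, and $\theta=\phi_i$ on $\Sigma_i(s)$ for each $i$;
\item outside $B_s$, the function $\theta$ is admissible and $\theta\leq\Pi$.
\end{itemize}
\end{definition}

The following structure theorem is the main step towards Theorem~\ref{th_main}.

\begin{theorem}[See Section~\ref{sec_pyr} for the proof]\label{th_pyr}
Suppose that $b$ is not conducting and $H$ does not halt. Then there are a frame and a pyramid $\theta$ over it which has no finite $H$-forts. Moreover, each $\phi_i$ has a ramp whose slope is positive on $N_i\setminus\{0\}$.
\end{theorem}

We call such ramps {\it outer}. To see why $\theta$ is an obstruction to halting, suppose that $H+\Delta u$ is stable and $u\geq0$. Then $u-\theta\to+\infty$. By Lemma~\ref{lem_basic}(b), applied with $H$ in place of $b$, the minimum set of $u-\theta$ is a finite $H$-fort.

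\section{Estimates on a cylinder}\label{sec_cyl}

As in \cite{KS}, we study functions with one period on a cylinder. Planarity lets us turn a fort of any shape into a staircase.

\begin{lemma}\label{lem_stair}
Suppose that $f(x+e)-f(x)$ is constant. Let $Q$ be an $e$-strip and let $F\subset Q$ hold, for $f$, all its points which are inner in $Q$. Suppose that $\{k\mid x+ke\in F\}$ is nonempty and bounded below for each $x\in Q$. Then $f$ has a staircase on $Q$.
\end{lemma}
\begin{proof}
Put $g_0(x)=\min\{k\mid x+ke\in F\}$. It is a ramp at the inner vertices, and $g_0(x+e)=g_0(x)-1$. For adjacent $x,y\in Q$ let $m(x,y)=1$ if $g_0(y)>g_0(x)$, and $m(x,y)=0$ otherwise. Any integer solution of
$$g(y)-g(x)\leq m(x,y),\qquad g(x+e)=g(x)-1$$
is a staircase. This is a system of difference constraints on the finite graph $Q/\ZZ e$. It is solvable if $m(\gamma)+k\geq0$ for every simple directed cycle $\gamma$, where $\gamma$ lifts to a path from $x$ to $x+ke$. The graph is embedded in a cylinder, so $k\in\{0,\pm1\}$. If $k=-1$, then $g_0$ increases somewhere along the lift, so $m(\gamma)\geq1$.
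\end{proof}

We will cut and paste functions on the cylinder as follows. Take $\mu\in\Lambda$ not parallel to $e$. The lines $\RR e+j\mu$ divide $G$ into {\it slices} $Q_j=Q_0+j\mu$. We take $\mu$ so long that edges join only equal or consecutive slices.

Consider a tuple of integer functions on a run of consecutive slices. Suppose that they have prescribed increments along $e$ and change by at most $L$ along edges. The {\it section} at $j$ is the restriction of the tuple to $Q_j\cup Q_{j+1}$, translated by $-j\mu$, with each function taken modulo constants. Discard a bounded number of slices at both ends of the run. Since $G$ is connected and periodic, the remaining sections belong to a finite set independent of the run.

Join two sections by an arc if they occur consecutively. A bi-infinite walk in this finite digraph defines a tuple of functions on $G$. On any three consecutive slices it is a translate of the original tuple, up to constants. So it inherits admissibility and the ramp conditions.

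\begin{lemma}\label{lem_alt}
Let $\phi$ be a plane and $N$ a rational closed convex cone, possibly $\RR^2$. One of the following holds.

(a) Some nonzero $e\in N\cap\Lambda$ satisfies $t\cdot e\geq0$ for all $t\in T(\phi)$, and $\phi$ conducts along $e$.

(b) There are finitely many $\tau_j\in T(\phi)$ with $\min_j\tau_j\cdot x<0$ for all $x\in N\setminus\{0\}$.
\end{lemma}
\begin{proof}
Choose periodically at most $D_\phi(x)$ edges out of each vertex $x$. The slopes of the functions which increase only along chosen edges form a rational polyhedral cone. The set $T(\phi)$ is the union of finitely many such cones. Hence
$$\{x\in N\mid t\cdot x\geq0\text{ for all }t\in T(\phi)\}$$
is a rational cone. If it is $\{0\}$, then (b) follows by compactness. Otherwise it contains a nonzero $e\in\Lambda$.

Suppose that $\phi$ has a staircase on every $e$-strip. On a wide strip some section repeats. Repeating this cycle gives a ramp $g$ on $G$ such that $g-t\cdot x$ is doubly periodic for some $t$ with $t\cdot e=-1$. Then $\min_{\lambda\in\Lambda}(g(x+\lambda)-t\cdot\lambda)$ is a ramp of slope $t$, contrary to the choice of $e$.
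\end{proof}

Minima of translates, which we use several times, are standard in the theory of plane-like minimizers \cite{CL}. For sandpiles see \cite{LPS,KS}.

\begin{lemma}\label{lem_fortramp}
Let $F$ be a full fort of a plane $\phi$. Let $\tau_1,\tau_2$ be rational vectors such that $\tau_1\cdot x$ and $\tau_2\cdot x$ are bounded above on $F$. Then $\phi$ has a ramp $g=\max(\tau_1\cdot x,\tau_2\cdot x)+O(1)$. Also $\tau_1,\tau_2\in T(\phi)$.
\end{lemma}
\begin{proof}
Take $g(x)=\min\{\max(\tau_1\cdot\lambda,\tau_2\cdot\lambda)\mid\lambda\in\Lambda,\ x\in F+\lambda\}$. Its sublevel sets are unions of translates of $F$, so it is a ramp. The upper estimate follows from fullness, and the lower one from the bounds on $F$. The same formula with a single vector $\tau_j$ gives a ramp of slope $\tau_j$.
\end{proof}

\section{Saturated forts}

A path {\it crosses} an $e$-strip $Q$ if its ends lie outside $Q$ on opposite sides. It then separates the two ends of the strip. A vertex of $Q$ is {\it beyond} the path if it lies in the part containing the end in the direction $e$. Since edges do not cross, the neighbors in $Q$ of such a vertex are beyond the path or on it.

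\begin{definition}
Fix a plane $\phi$. A set $F$ is {\it saturated} in a region $\Sigma$ if it holds all points of $F\cap\Sigma$, and there is no finite nonempty $X\subset\Sigma\setminus F$ such that $F\cup X$ holds all points of $X$.
\end{definition}

We need the universal chord theorem \cite{hopf}: if a plane arc joins $z$ to $z+kv$, where $k$ is a positive integer, then it contains two points differing by $v$.

\begin{lemma}\label{lem_chord}
Let $v\in\Lambda$, $x\notin F$ and $x+v\in F$. Suppose that $F$ is saturated in the ball of radius $R+|v|$ about $x$. Then there is a path from $x$ to distance at least $R$ which avoids $F$ and whose vertices lie on distinct $v$-lines.
\end{lemma}
\begin{proof}
Let $X$ be the component of $x$ in $\{z\notin F\mid z+v\in F\}$. If $y$ is adjacent to $z\in X$ and $y+v\in F$, then $y\in F\cup X$. So $F\cup X$ holds $z$ whenever $F$ holds $z+v$. By saturation, $X$ reaches distance $R$ from $x$.

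The sets $X$ and $X+v$ are disjoint. By planarity, a path in $X$ is disjoint from its translate by $v$ as a plane curve. The chord theorem shows that $X$ meets each $v$-line at most once.
\end{proof}

\begin{lemma}\label{lem_pocket}
Suppose that $\phi$ has no staircase on a given $e$-strip. One can compute $R_0$ with the following property. If $\Sigma+\RR_{\geq0}e\subset\Sigma$, the set $F$ is saturated in $\Sigma$, and $\Sigma\setminus F$ is finite, then $F$ contains every vertex whose $R_0$-neighborhood lies in $\Sigma$.
\end{lemma}
\begin{proof}
Put $R_0=R+|e|+\ell$, and suppose that such a vertex is not in $F$. Moving it along $e$, we obtain such a vertex $x\notin F$ with $x+e\in F$. Lemma~\ref{lem_chord} gives a path in $\Sigma\setminus F$ which visits at least $R/\ell$ distinct $e$-lines.

A strip of given width contains a computable number of $e$-lines. So we can compute $R$ for which a subpath must cross a $\Lambda$-translate $Q$ of the given strip. The points of $F$ beyond this subpath lie in $\Sigma$, and they form a set satisfying the hypotheses of Lemma~\ref{lem_stair}. Thus $Q$ has a staircase, a contradiction.
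\end{proof}

\section{Waves, and halting on a conducting background}

We arrange the relaxation of $H$ into {\it waves}. A wave topples one unstable vertex of the core once, and then topples vertices outside the core as long as possible. No vertex topples twice in a wave, since the first to do so would have received at most one grain from each neighbor. Let $u_k$ be the toppling function of the first $k$ waves.

We use the least action principle \cite{FLP} in two forms. Let $f:G\to\ZZ_{\geq0}$. Then $u_k\leq f$ if $H+\Delta f$ is stable. Also $u_k\leq f$ if $f$ is admissible off the core and $u_k\leq f$ on the core. In both cases the first toppling to exceed $f$ would occur at a stable vertex.

\begin{lemma}\label{lem_limit}
Suppose that there are infinitely many waves, all finite. Put $M_k=\max u_k$ and $\theta_k=u_k-M_k$. Then $M_k\to\infty$, and the sequence $\theta_k$ is bounded at each vertex. Every subsequential limit $\theta$ is admissible off the core and has no finite $H$-forts.
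\end{lemma}
\begin{proof}
Every wave topples a vertex of the core, so $M_k\to\infty$. Comparison with a constant shows that $M_k$ is attained on the core. Since $H+\Delta u_k\geq\min(H,0)$, we have $\Delta\theta_k\geq-C$. As $\theta_k\leq0$, this gives $|\theta_k(y)|\leq\deg x\,|\theta_k(x)|+C$ for $y\sim x$. Boundedness at each vertex follows, and admissibility passes to the limit.

Let $F$ be finite and nonempty. For large $k$ all its vertices have toppled. The one whose last toppling came first has since received a grain from each of its neighbors in $F$. So $F$ does not hold it, and $F$ is not an $H$-fort of $\theta_k$. The same is then true for $\theta$.
\end{proof}

For infinite waves on $\ZZ^2$, compare the next proposition with the self-reproducing seeds of \cite[Section 4]{lup}.

\begin{proposition}\label{prop_cond}
Given an $e$-strip $Q$ on which the plane $0$ has no staircase, one can decide whether $H$ halts.
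\end{proposition}
\begin{proof}
There cannot be infinitely many finite waves. Otherwise $u_k\to\infty$ pointwise by Lemma~\ref{lem_limit}. For large $k$, Lemma~\ref{lem_basic}(b) then shows that
$$\{x\in Q\mid e\cdot x>0,\ u_k(x)=0\}$$
satisfies the hypotheses of Lemma~\ref{lem_stair} for $f=0$, a contradiction.

It remains to bound the size of a finite wave. Suppose that it starts from a state equal to $b$ outside a ball $B$ containing the core, and topples a finite set $U$. The set $F=G\setminus U$ is saturated outside $B$ for the plane $0$. Indeed, it holds its points there because they remain stable. If $F\cup X$ held all points of a nonempty $X\subset U\setminus B$, then the first vertex of $X$ to topple would have been stable.

Apply Lemma~\ref{lem_pocket} to the two half-planes parallel to $e$ on either side of $B$. It confines $U$ to a computable $e$-strip, containing say $n$ different $e$-lines. Suppose that $U$ has a point very far from $B$. Moving it further away along $v=\pm e$, we find a distant $x\in U$ with $x+v\notin U$. Lemma~\ref{lem_chord} with $R=n\ell$ gives a path in $U$ on more than $n$ different $e$-lines, which is impossible. So $U$ lies in a computable ball.

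Now run the waves one by one. Eventually either the state becomes stable, or a wave leaves its ball and is therefore infinite.
\end{proof}

\section{The polygon of slopes}\label{sec_polygon}

In Sections~\ref{sec_polygon}--\ref{sec_pyr} we assume that $b$ is not conducting and $H$ does not halt.

By Lemma~\ref{lem_alt}, the plane $0$ has ramps $g_j$ of slopes $\tau_j$ with $\min_j\tau_j\cdot x<0$ for all $x\ne0$. Scale them to change by at most $1$ along edges. The functions $\min_j\lfloor(g_j+c)_+\rfloor$ are admissible, finitely supported, and as large as we like on the core. By least action all waves are finite, so there are infinitely many of them. Since $M_k\to\infty$, least action also gives
\begin{equation}\label{eq_unstable}
H+\Delta f\text{ is unstable whenever }f\text{ is bounded below.}
\end{equation}

\begin{definition}
Let $\BB$ be the set of pointwise limits of admissible functions which are bounded below. Let $A$ be the set of $q\in\RR^2$ such that $f-q\cdot x$ is bounded below for some $f\in\BB$.
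\end{definition}

The class $\BB$ is closed under pointwise limits, $\Lambda$-translations, addition of integer constants, and infima which are finite at every vertex.

\begin{lemma}\label{lem_B}
(a) The functions in $\BB$ are uniformly Lipschitz. In particular, $A$ is bounded.

(b) Let $f$ be admissible and $\pi\in\BB$. If $f=\pi$ outside a finite set, or if $f-\pi\to+\infty$, then $f\in\BB$.
\end{lemma}
\begin{proof}
(a) Let $f$ be admissible and bounded below, with $f(x)-f(y)\geq M$ for some $y\sim x$. We may translate $x$ into a fixed set of orbit representatives. The admissible function $\min(f,f(x))$ has slack at least $M$ at $x$.

Lowering a function by $k$ at a vertex $z$ of slack at least $k\deg z$ preserves admissibility and adds $k$ to the slack of each neighbor. Repeat this along paths from $x$ to the core. If $M$ is large enough, we obtain an admissible function, bounded below, whose slack is at least $H-b$. This contradicts \eqref{eq_unstable}.

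(b) In the first case, make the same finite modification in the approximants of $\pi$. In the second, apply the first case to $\min(f,\pi+c)$ and $\pi+c$, and let $c\to\infty$.
\end{proof}

Call a compact convex set $K$ {\it good} if $0\in\inter K$ and $K$ is the closed convex hull of $A\cap\inter K$. The functions $\lfloor(g_j)_+\rfloor$ show that $[0,\tau_j]\subset A$, so $\conv\{\tau_j\}$ is good. Since $A$ is bounded, the closed convex hull of the union of all good sets is good. From now on $K$ is this {\it largest good set}.

\begin{lemma}\label{lem_max}
(a) If $f$ is admissible and $f-q\cdot x$ is bounded below for some $q\in\inter K$, then $f\in\BB$.

(b) Suppose that the segments $[q,q_1],\dots,[q,q_n]$ lie in $A$, and that $q$ is interior to $\conv(K\cup\{q_1,\dots,q_n\})$. Then all $q_j$ lie in $K$, and hence $q\in\inter K$.
\end{lemma}
\begin{proof}
(a) If $q'\in A$ is witnessed by $f'$, then $\inf_{\lambda\in\Lambda}(f'(x+\lambda)-\lfloor q'\cdot\lambda\rfloor)$ belongs to $\BB$ and equals $q'\cdot x+O(1)$. Choose finitely many $q'\in A$ with $q$ in the interior of their convex hull. The minimum $\pi$ of the corresponding functions satisfies $f-\pi\to+\infty$. Apply Lemma~\ref{lem_B}(b).

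(b) The segments $[q,q_j)$ lie in the interior of the new convex hull. So this hull is good, and it equals $K$.
\end{proof}

Part (b) plays the role which the absence of extra lattice points plays in \cite{KS}.

\begin{lemma}\label{lem_polygon}
The set $K$ is a rational polygon. For each vertex $p$ there are real functions $\psi$ of slope $p$ and $\psi'$ of rational slope $q\in\inter K$ such that
$$f_c=\lfloor\max(\psi,\psi'-c)\rfloor\in\BB\quad\text{for all }c.$$
\end{lemma}
\begin{proof}
Let $L$ be the Lipschitz constant of $\BB$. Consider $\Lambda$-periodic integer weights $m$ on directed edges such that
$$|m|\leq L,\qquad\sum_{y\sim x}m(x,y)\leq\deg x-1-b(x).$$
There are finitely many of them. Say that a real function $\psi$ {\it obeys} $m$ if $\psi(y)-\psi(x)\leq m(x,y)$ for all $y\sim x$. This property is preserved by maxima and integer parts, and an integer function obeying $m$ is admissible. The slopes of the functions obeying $m$ form a rational convex polytope $P_m$.

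Each $q\in A$ lies in some $P_m$. Indeed, take a witness $f$ and put $\psi(x)=\inf_\lambda(f(x+\lambda)-q\cdot\lambda)$. For each orbit representative $x$, choose a minimizing sequence $\lambda_n$ along which the integers $f(y+\lambda_n)-f(x+\lambda_n)$, $y\sim x$, are constant. Call them $m(x,y)$. Then $\psi$ obeys $m$.

Suppose that $q\in P_m\cap\inter K$ and $p\in P_m$. Take $\psi',\psi$ of slopes $q,p$ obeying $m$. By Lemma~\ref{lem_max}(a) we have $f_c\in\BB$. So $[q,p]\subset A$, and $p\in K$ by Lemma~\ref{lem_max}(b). Thus each $P_m$ meeting $\inter K$ is contained in $K$. Since $K$ is good, it is the convex hull of these finitely many polytopes. Both assertions follow.
\end{proof}

Replace $\Lambda$ by a sublattice of finite index on which all vertices of $K$ take integer values. Then $\phi^0=\lfloor\psi\rfloor=\lim_{c\to\infty}f_c$ is a plane of slope $p$ belonging to $\BB$. Let $\Pi^0\in\BB$ be the minimum of these planes over all vertices. Note that $\Pi^0=\Psi+O(1)$.

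\section{Smoothing of a face}

Fix a vertex $p$ of $K$ and omit the index $i$.

\begin{lemma}\label{lem_conduct}
Every plane $\phi\in\BB$ of slope $p$ satisfies Lemma~\ref{lem_alt}(a) for the cone $N$.
\end{lemma}
\begin{proof}
Otherwise $\phi$ has ramps $g_j$ with slopes $\tau_j$ as in Lemma~\ref{lem_alt}(b). Scale them to change by at most $1$ along edges, and put $g=\min_jg_j$.

For integers $c,c'$ the set $\{\phi-c<\Pi^0+c'\}$ lies in a translate of $N$, where $g\to-\infty$. So the admissible function
$$\min\big(\phi+\lfloor\max(g,-c)\rfloor,\ \Pi^0+c'\big)$$
differs from $\min(\phi-c,\Pi^0+c')$ on a finite set, and belongs to $\BB$. Passing to the limit, we get $\pi=\min(\phi+\lfloor g\rfloor,\Pi^0)\in\BB$.

The choice of the $\tau_j$ says that $p$ is interior to $\conv(K\cup\{p+\tau_j\}_j)$, and that $\phi-\pi\to+\infty$. Hence $\phi+\lfloor(g_j)_+\rfloor\in\BB$ by Lemma~\ref{lem_B}(b), and $[p,p+\tau_j]\subset A$. Lemma~\ref{lem_max}(b) gives $p\in\inter K$, a contradiction.
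\end{proof}

\begin{proposition}\label{prop_face}
The smoothing of $\phi^0$ stabilizes. The canonical smoothing $\phi$ is a plane in $\BB$ and has an outer ramp.
\end{proposition}
\begin{proof}
We have $\Theta(\phi^0)\subset\BB$. Suppose that the smoothing does not stabilize. By the Lipschitz bound, some $f\in\Theta(\phi^0)$ is less than $\phi^0$ at a point of every orbit. The plane
$$\phi^-(x)=\min_{\lambda\in\Lambda}\big(f(x+\lambda)-p\cdot\lambda\big)$$
belongs to $\BB$ and is everywhere less than $\phi^0$. So $\{f=\phi^-\}$ is a finite full fort of $\phi^-$. By Lemma~\ref{lem_fortramp}, $T(\phi^-)$ contains all rational vectors, contrary to Lemma~\ref{lem_conduct}.

Thus $\phi$ exists and belongs to $\BB$. It is a plane because smoothing commutes with translations. Take $f\in\Theta(\phi^0)$ equal to $\phi$ on a set of orbit representatives, and take $f_c,q$ from Lemma~\ref{lem_polygon}. For large $c$ the function $f_c+f-\phi^0$ is admissible and at least $\phi$. It equals $\phi$ on a full fort, on which $(q-p)\cdot x$ is bounded above. So $q-p\in T(\phi)$. This slope is positive on $N\setminus\{0\}$ because $q\in\inter K$.
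\end{proof}

\begin{proposition}\label{prop_cap}
For large $r$, the plane $\phi$ has no $t$-caps and no $t'$-caps of height $r$.
\end{proposition}
\begin{proof}
It suffices to treat $t$. Call a set {\it pointed} if $\tau\cdot x$ is bounded above on it for all $\tau$ close to $t$. Let $n$ be the number of orbits. Suppose that $F$ is a $t$-cap of height $r>(n+1)\ell$, and let $a$ be as in the definition of a cap.

{\it Step 1: there is a pointed fort.} This is a self-covering argument, as used for vector addition games \cite{BJK}. For each orbit meeting $F$, mark the largest value of $t\cdot x$ on its intersection with $F$. There is $a'\in[a+\ell,a+r)$ such that $(a'-\ell,a']$ contains no mark. Put $F_0=F\cap\{t\cdot x>a'\}$.

If $z\in F\setminus F_0$ is adjacent to $F_0$, then the mark of its orbit exceeds $a'$. So $z\in F_0+\lambda_z$ for some $\lambda_z\in\Lambda$ with $t\cdot\lambda_z<0$. The set $F_0+\sum_z\NN\lambda_z$, where $0\in\NN$, is a pointed fort. Let $E$ be one of its components. It is infinite, since $\phi$ has no finite forts.

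{\it Step 2: there is a full pointed fort.} Put $S=E+\Lambda$. Let $Z$ be a finite union of components of $G\setminus S$ which meets every orbit outside $S$. The neighbors of $Z$ outside $Z$ lie in $S$. If $Z$ is finite, cover them by finitely many translates of $E$. The union of these translates with $E$ and $Z$ is the required fort.

Suppose that $Z$ is infinite. An infinite component of a periodic set contains two points of one orbit, so it contains a periodic bi-infinite walk. Two such walks with independent periods intersect, by planarity. Both $S$ and $G\setminus S$ have infinite components. It follows that each of these components lies in a strip parallel to one common vector $v\in\Lambda$. Since $E$ is infinite and pointed, $t\cdot v\neq0$. We choose the sign so that $t\cdot v>0$.

For a suitable finite $\Lambda_0\subset\Lambda$, the set $Z\cup(E+\Lambda_0+\ZZ v)$ is a full fort contained in a $v$-strip. By Lemma~\ref{lem_fortramp}, both normals to $v$ lie in $T(\phi)$. So the vector $e\in N$ of Lemma~\ref{lem_conduct} is parallel to $v$. Since $t\cdot e\geq0$, we get $v\in N$.

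Let $g$ be an outer ramp and $Z'=Z\cap\{g\leq c\}$, with $c$ so large that $Z'$ meets the same orbits as $Z$. The set $Z'$ lies in a half-strip going in the direction $-v$. Its neighbors in $S$ are covered by $E+\Lambda_1-\NN v$ for a finite $\Lambda_1\ni0$. The set $Z'\cup(E+\Lambda_1-\NN v)$ is pointed and meets every orbit. It holds each $x\in Z'$, because the neighbors of $x$ outside it have $g>c\geq g(x)$. So it is the required fort.

{\it Step 3: a new slope.} The vector $t$ points along a side of $K$. Choose rational $\tau_1,\tau_2$ close to $t$ such that $p+\e\tau_1\in\inter K$ and $p+\e\tau_2\notin K$ for small $\e>0$. By Step 2 and Lemma~\ref{lem_fortramp}, there is a ramp $g'=\max(\tau_1\cdot x,\tau_2\cdot x)+O(1)$. For small $\e$ the function $\phi+\lfloor\e g'\rfloor$ is admissible, and it lies in $\BB$ by Lemma~\ref{lem_max}(a). Thus $[p+\e\tau_1,p+\e\tau_2]\subset A$, contrary to Lemma~\ref{lem_max}(b).
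\end{proof}

We have shown that the canonical smoothings $\phi_i\in\BB$ form a frame with outer ramps.

\section{Smoothing of a ridge}

The next statement is our counterpart of the existence of solitons in \cite{KS}.

\begin{proposition}\label{prop_ridge}
Let $\phi,\phi'$ be the planes of the frame at adjacent vertices $p,p'$. The smoothing of $\rho=\min(\phi,\phi')$ stabilizes.
\end{proposition}
\begin{proof}
Let $e\in\Lambda$ span the common ray of the two cones, and put $h=p\cdot e=p'\cdot e$. Take slices as in Section~\ref{sec_cyl}, with $\alpha=p\cdot\mu$ greater than $\alpha'=p'\cdot\mu$. Suppose that $f\in\Theta(\rho)$ satisfies $f(x_0)\leq\rho(x_0)-M$ with $M$ large. Constants below do not depend on $f$ or $M$.

{\it Step 1: passing to the cylinder.} The function
$$w(x)=\min_{k\in\ZZ}\big(f(x+ke)-kh\big)$$
belongs to $\BB$, and equals $\rho$ outside a strip. Consider the maximal run $Q$ of slices around $x_0$ on which $w<\rho$. By the Lipschitz bound it extends far on both sides of $x_0$, and $\rho-w\leq C$ near its ends.

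The set $\{f=w\}\cap Q$ is finite, meets every $e$-line in $Q$, and holds its inner points for $w$. Lemma~\ref{lem_stair}, applied to $e$ and to $-e$, gives staircases $g^\pm$ for $w$ on $Q$ with $g^\pm(x+e)=g^\pm(x)\pm1$.

{\it Step 2: an intermediate slope.} The sections of $(w,g^+,g^-)$ form a walk, indexed by $j_-\leq j\leq j_+$, in a digraph of bounded size. Put $a_j=w(x_0+j\mu)$ and give the $j$-th arc the weight $a_{j+1}-a_j$. Since $\alpha'\leq\rho(x+\mu)-\rho(x)\leq\alpha$, we have
$$a_0-a_{j_-}\leq\alpha|j_-|-M+C,\qquad a_{j_+}-a_0\geq\alpha'j_++M-C.$$
A walk decomposes into cycles and a path of bounded length. So, for large $M$, the left half contains a cycle of mean weight $\sigma_-<\alpha$, and the right half a cycle of mean weight $\sigma_+>\alpha'$.

If one of $\sigma_\pm$ lies in $(\alpha',\alpha)$, repeat that cycle forever in both directions. Otherwise $\sigma_-\leq\alpha'$ and $\sigma_+\geq\alpha$. In this case repeat the first cycle to the left and the second to the right, joining them by a piece of the walk. We obtain an admissible function $W$ on $G$ with ramps, still denoted by $g^\pm$.

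In both cases there are $q$ in the open segment $(p,p')$, a vector $\tau$ with $\tau\cdot e=-1$, and $\e\in(0,1)$ such that
\begin{equation}\label{eq_W}
W-q\cdot x\quad\text{and}\quad W+\e g^--(q+\e\tau)\cdot x\quad\text{are bounded below.}
\end{equation}
In the first case take for $q,\tau$ the mean gradients of $W,g^-$. In the second case take any such $q,\tau$. Then $W-q\cdot x$ grows linearly in $|j|$ on $Q_j$, while $|g^--\tau\cdot x|=O(|j|+1)$, so a small $\e$ works.

{\it Step 3: a new slope.} Put $W'=W+\lfloor\e(g^-)_+\rfloor$. For fixed $c$, the set $U=\{W<\Pi+c\}$ lies in a half-strip going in the direction $e$, by \eqref{eq_W}. Along this half-strip $g^-\to-\infty$ and $g^+\to+\infty$. So for large $n$, at each point of $U$ one of the functions $(g^-)_+$, $(g^+-n)_+$ vanishes at that point and all its neighbors. Hence $W'+(g^+-n)_+$ is admissible on $U$.

By Lemma~\ref{lem_basic}(c), the function $\min\big(W'+(g^+-n)_+,\Pi+c\big)$ is admissible. It differs from $\Pi+c$ on a finite set, so it lies in $\BB$. Letting $n\to\infty$ and then $c\to\infty$, we get $W'\in\BB$. By \eqref{eq_W}, $[q,q+\e\tau]\subset A$.

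The point $q+\e\tau$ lies strictly on the outer side of the line $pp'$. So $q$ is interior to $\conv(K\cup\{q+\e\tau\})$, contrary to Lemma~\ref{lem_max}(b).
\end{proof}

\section{Proof of Theorem~\ref{th_pyr}}\label{sec_pyr}

We first show that no function bounded below has a peak much sharper than $\Pi$. If it had one, there would be a deep valley below the peak. This valley cannot stay near one ridge, by Proposition~\ref{prop_ridge}. So it crosses a face, which is impossible because the face conducts.

\begin{lemma}\label{lem_lower}
There is $C$ such that $f\geq f(0)+\Pi-C$ for every admissible $f$ which is bounded below.
\end{lemma}
\begin{proof}
Add a constant so that $\min(f-\Pi)=0$, and suppose that $M=f(0)$ is large. By Proposition~\ref{prop_ridge}, choose an integer $n$ greater than $\rho-g$ for all ridges $\rho$ and all $g\in\Theta(\rho)$. The set $\{f<\Pi+n\}$ is finite. By Lemma~\ref{lem_B}(a), its distance from $0$ tends to infinity with $M$. Let $U$ be a component of it containing a point where $f=\Pi$.

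Suppose that $\Pi$ coincides with one ridge $\rho$ on $U$ and its neighbors. Then the function equal to $f-n$ on $U$ and to $\rho$ elsewhere lies in $\Theta(\rho)$, by Lemma~\ref{lem_basic}(c). This contradicts the choice of $n$. Therefore $U$ comes within a bounded distance of two different boundary rays of the cones $N_i$. So it contains a path running through some cone $N$ from near one side to near the other. We omit the index of this cone. The path meets any prescribed $\Sigma(a)$ once $M$ is large.

Fix $a_0$ with $\Pi=\phi$ on $\Sigma(a_0)$. The minima of $f-\phi$ over $\Sigma(a_0+j(r+\ell))$, $0\leq j\leq n$, are nondecreasing integers in $[0,n)$. Two consecutive ones coincide. So, for some bounded $a$, the minimum $c$ over $\Sigma(a)$ is attained at a point $y\in\Sigma(a+r+\ell)$.

The finite set $F=\{x\in\Sigma(a)\mid f=\phi+c\}$ holds, for $\phi$, its points in $\Sigma(a+\ell)$. The component of $y$ in $F$ is not a $t$-cap of height $r$, so it has a point with $t'\cdot x\leq a+\ell$. Similarly it has a point with $t\cdot x\leq a+\ell$. Join these two points by a path $\gamma$ in $F$.

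The plane $\phi$ conducts along some $e\in N$. Take an $e$-strip $Q$ without a staircase, translated so that its end in the direction $e$ lies in $\Sigma(a+\ell)$. It can be chosen independently of $M$. Since $F$ is far from $0$, the path $\gamma$ crosses $Q$, and $F\cap Q\subset\Sigma(a+\ell)$. The union of $F\cap Q$ with the vertices beyond $\gamma$ satisfies the hypotheses of Lemma~\ref{lem_stair}. This is a contradiction.
\end{proof}

The next lemma concerns an arbitrary frame. It does not use the assumptions of Section~\ref{sec_polygon}.

\begin{lemma}\label{lem_band}
Given a frame and $s$, one can compute $R_1$ with the following property. Let $f$ be bounded below, admissible outside $B_s$, and at least $\Pi-s$. If $f(y)\leq\phi_i(y)$ for some $y\in\Sigma_i(R_1)$, then every connected subset of $\{f>\phi_i\}\cap\Sigma_i(-s)$ which meets $B_s$ is finite.
\end{lemma}
\begin{proof}
Omit $i$. Compute $a$ with $t\cdot x<a$ and $t'\cdot x<a$ on $B_s$, and an integer $n$ with $\phi-\Pi+s\leq n$ on $\Sigma(-s)$. Put $a_j=a+j(r+\ell)$ and $R_1=a_{n+1}$.

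Let $U$ be the component of $y$ in $\{f\leq\phi,\ t\cdot x>a\}$. Suppose that $U\subset\Sigma(-s)$. Then $U$ is finite, because $\phi\to-\infty$ there. The minima $c_j$ of $f-\phi$ over $U\cap\{t\cdot x>a_j\}$, $0\leq j\leq n+1$, are nondecreasing integers in $[-n,0]$. So $c_j=c_{j+1}$ for some $j$. By Lemma~\ref{lem_basic}(b), the set
$$\{x\in U\mid t\cdot x>a_j,\ f=\phi+c_j\}$$
holds its points with $t\cdot x>a_j+\ell$. It is a $t$-cap of height $r$, which is impossible.

Thus $y$ is joined to $\{t'\cdot x\leq-s\}$ within $\{f\leq\phi,\ t\cdot x>a\}$. In the same way it is joined to $\{t\cdot x\leq-s\}$ within $\{f\leq\phi,\ t'\cdot x>a\}$. Together these paths connect the two sides of $\Sigma(-s)$ and avoid the corner $\{t\cdot x\leq a,\ t'\cdot x\leq a\}$. So they separate $B_s$ from infinity in this sector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_pyr}]
Take $\theta_k\to\theta$ along a subsequence, as in Lemma~\ref{lem_limit}. Then $\theta$ has no finite $H$-forts. We show that it is a pyramid.

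For a large constant $c$ we have $\theta_k\geq-c$ on the core for all $k$. So $\min(\theta_k,-c)$ is admissible everywhere, and Lemma~\ref{lem_lower} gives $\theta\geq\Pi-C$.

For the upper bound, choose $c$ with $\Pi+c\geq0$ on the core. On any finite set containing the core, $\Pi+c$ agrees with an admissible function $f$ which is bounded below. For large $k$ we have $f+M_k\geq0$, and least action gives $\theta_k\leq f$. Hence $\theta\leq\Pi+c$. Thus $\theta-\Pi$ is bounded.

For large $k$ we have $\theta_k=\theta$ on the core. Then $\theta_k\geq\theta$ everywhere, since a negative minimum of $\theta_k-\theta$ would be attained on a finite $H$-fort.

The minimum of $\theta-\phi_i$ over $\Sigma_i(a)$ is a bounded nondecreasing integer function of $a\geq0$. Add its limit to $\phi_i$; we still have a frame. Now $\theta\geq\phi_i$ on $\Sigma_i(a)$ for all large $a$, with equality somewhere in each such sector.

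Choose $s$ so that $B_s$ contains the core, $|\theta-\Pi|\leq s$, and $\{\theta\geq\phi_i\}\subset\Sigma_i(-s)$. Take $y\in\Sigma_i(R_1)$ with $\theta(y)=\phi_i(y)$, and a large $k$ with $\theta_k(y)=\theta(y)$. Lemma~\ref{lem_band} for $f=\theta_k$ shows that the components of $\{\theta>\phi_i\}$ meeting $B_s$ are finite.

There is no other component $Y$. Indeed, let $g$ be an outer ramp of $\phi_i$ changing by at most $1$ along edges, and put $f=\phi_i+\lfloor(g-c)_+\rfloor$. For large $c$ the function $f-\theta$ has a negative minimum on $Y$, attained on a finite set. It is nonnegative at the neighbors of $Y$ outside $Y$. So this finite set would be an $H$-fort of $\theta$.

Therefore $\{\theta>\phi_i\}$ is finite for each $i$. After increasing $s$, the function $\theta$ is a pyramid of width $s$.
\end{proof}

\section{Reduction to finitely many strips, proof of Theorem~\ref{th_main}}\label{sec_main}

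A finite fort of a pyramid can be arbitrarily large, so we cannot simply search for one. We replace it by a fort which, away from the ridges, either fills a face or misses it.

\begin{definition}
An $H$-fort $F$ of a pyramid $\theta$ is {\it standard of width $R$} if, for some set $I$ of indices,
\begin{itemize}
\item $F\supset\Sigma_i(R)$ for $i\in I$, and $F\cap\Sigma_i(R)=\varnothing$ for $i\notin I$;
\item $F$ differs from $\bigcup_{i\in I}\{\theta=\phi_i\}$ by a finite set.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_sound}
Given a frame and $s$, one can compute $R$ such that, if $H$ halts, then every pyramid of width $s$ over this frame has a standard $H$-fort of width $R$.
\end{lemma}
\begin{proof}
Add a constant to the toppling function $u$ of $H$ so that $\min(u-\theta)=0$. Then $F_0=\{u=\theta\}$ is a finite $H$-fort. Compute $s'\geq s+\ell$ with $\{\phi_i\leq\Pi+s\}\subset\Sigma_i(-s')$ for all $i$. Let $R_1\geq s$ be given by Lemma~\ref{lem_band} for $s'$, and let $I$ be the set of $i$ for which $F_0$ meets $\Sigma_i(R_1)$.

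Let $i\in I$. The set $\{\theta=\phi_i\}\setminus F_0$ lies in $\{u>\phi_i\}\cap\Sigma_i(-s')$. By Lemma~\ref{lem_band}, its components meeting $B_{s'}$ are finite. Add all its other components to $F_0$, for every $i\in I$, and call the result $F_1$.

This is an $H$-fort. Indeed, $\theta\leq\phi_i$ near an added point $x$, so $\{\theta=\phi_i\}$ holds $x$ by Lemma~\ref{lem_basic}(b). The neighbors of $x$ in this set lie in $F_0$ or in the component of $x$. Also, $F_1$ differs from $\bigcup_{i\in I}\{\theta=\phi_i\}$ by a finite set.

Compute $R_2\geq R_1+\ell$ such that each $\Sigma_j(R_2)$ misses $B_s$ and $\phi_j<\phi_i$ on it for all $i\ne j$. Then $F_1$ misses $\Sigma_j(R_2)$ for $j\notin I$. For $i\in I$ the set $\Sigma_i(R_2)\setminus F_1$ is finite, and $H+\Delta\theta=b+\Delta\phi_i$ in this sector. Add subsets of this finite set to $F_1$ until it is saturated in the sector for $\phi_i$. The result is still an $H$-fort. By Lemma~\ref{lem_pocket}, it contains $\Sigma_i(R)$ for a computable $R\geq R_2$.
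\end{proof}

\begin{lemma}\label{lem_complete}
The pyramid of Theorem~\ref{th_pyr} has no standard $H$-forts.
\end{lemma}
\begin{proof}
Let $F$ be one. It agrees with $\bigcup_{i\in I}\{\theta=\phi_i\}$ outside a ball $B\supset B_s$. Let $g_i$ be the outer ramps, and put
$$F'=(F\cap B)\cup\bigcup_{i\in I}\big(\{\theta=\phi_i,\ g_i\leq c\}\setminus B\big).$$
This set is finite, because $\{\theta=\phi_i\}$ lies in a translate of $N_i$. For large $c$ it is nonempty and agrees with $F$ within distance $2\ell$ of $B$. So it holds its points within distance $\ell$ of $B$. It holds its other points by Lemma~\ref{lem_basic}(b), applied to the admissible functions $\phi_i+\one_{\{g_i>c\}}$. Thus $F'$ is a finite $H$-fort, a contradiction.
\end{proof}

We use B\"uchi's theorem \cite{buchi} that the monadic second-order theory of $\NN$ with the successor function is decidable. In this theory one can quantify over functions from $\NN$ to a finite set, use given ultimately periodic functions, and say that a set is finite.

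\begin{lemma}\label{lem_buchi}
(a) Frames can be enumerated by an algorithm.

(b) Given a frame, $s$, and $R$ as in Lemma~\ref{lem_sound}, one can decide whether some pyramid of width $s$ has no standard $H$-fort of width $R$.
\end{lemma}
\begin{proof}
(a) The lattice, polygon, planes, strips without staircases and the number $r$ are finite data. Only the absence of caps is not obviously checkable. Given a $t$-cap of height $r$, raise $a$ until $a+r$ is the maximum of $t\cdot x$ on it, and delete the points with $t\cdot x\leq a-\ell$. After a translation the cap lies in one of finitely many strips orthogonal to $t$. Each is a finite union of lattice half-lines, along which the graph and the slack are periodic. So the existence of a cap is a sentence of B\"uchi's theory.

(b) On $\Sigma_i(R)$ the pyramid equals $\phi_i=\Pi$, and a standard fort is full or empty there according to $I$. So all local conditions hold automatically on $\Sigma_i(R+\ell)$. The remaining vertices form a finite set together with finitely many half-lines $x+\NN\lambda$, where $\lambda\in\Lambda$ is directed along a ridge.

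Along these half-lines the graph and $H+\Delta\Pi$ are ultimately periodic. Each $\phi_i-\Pi$ is ultimately constant or tends to $+\infty$. All these data are computable. The unknown functions $\theta-\Pi$ and $\one_F$ take boundedly many values. The conditions on them are local, apart from the finiteness of one set. So the question is again a sentence of B\"uchi's theory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
If $b$ is unstable, answer that $H$ does not halt. Otherwise run three procedures in parallel.
\begin{enumerate}
\item Topple. If the state becomes stable, answer that $H$ halts.
\item Search for a strip on which the plane $0$ has no staircase. If one is found, answer by Proposition~\ref{prop_cond}.
\item Enumerate frames and widths $s$, and compute $R$ by Lemma~\ref{lem_sound}. If some pyramid of width $s$ has no standard $H$-fort of width $R$, answer that $H$ does not halt.
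\end{enumerate}
The third procedure is effective by Lemma~\ref{lem_buchi}, and its answer is correct by Lemma~\ref{lem_sound}. If $H$ halts, the first procedure terminates. If $b$ is conducting, the second does. In the remaining case the third does, by Theorem~\ref{th_pyr} and Lemma~\ref{lem_complete}.
\end{proof}

\section{Discussion}

\subsection{Local halting}
Theorem~\ref{th_main} decides what is called global halting in \cite{cairns}. The {\it local} halting problem asks whether each vertex topples finitely many times, and it is also left open in \cite{lup}. If $b$ is stable and not conducting, the two problems coincide by \eqref{eq_unstable}, so both are decidable. We do not decide local halting on conducting backgrounds. There one expects $0$ to lie on the boundary of $K$, so that the pyramid has a horizontal face or ridge and infinite forts must be considered.

\subsection{Complexity}
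Theorem~\ref{th_main} implies that the number of topplings of a halting state is bounded by a computable function of the size of the input. By \cite{cairns}, no such bound exists on $\ZZ^3$. Our proof gives no explicit estimate, because the width of the pyramid in Theorem~\ref{th_pyr} comes from a limit. It would be interesting to find one.

\begin{thebibliography}{99}

\bibitem{BR} A.~Bou-Rabee. A shape theorem for exploding sandpiles. arXiv:2102.04422.

\bibitem{BJK} T.~Br\'azdil, P.~Jan\v{c}ar, and A.~Ku\v{c}era. Reachability games on extended vector addition systems with states. In {\it ICALP 2010}, Springer, 2010.

\bibitem{buchi} J.~R.~B\"uchi. On a decision method in restricted second order arithmetic. In {\it Logic, Methodology and Philosophy of Science}, 1--11. Stanford Univ. Press, 1962.

\bibitem{CL} L.~Caffarelli and R.~de~la~Llave. Planelike minimizers in periodic media. {\it Comm. Pure Appl. Math.}, 54:1403--1441, 2001.

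\bibitem{cairns} H.~Cairns. Some halting problems for abelian sandpiles are undecidable in dimension three. {\it SIAM J. Discrete Math.}, 32, 2018. Section numbers refer to arXiv:1508.00161.

\bibitem{dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. {\it Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem{FLP} A.~Fey, L.~Levine, and Y.~Peres. Growth rates and explosions in sandpiles. {\it J. Stat. Phys.}, 138:143--159, 2010.

\bibitem{GG} A.~Gajardo and E.~Goles. Crossing information in two-dimensional sandpiles. {\it Theoret. Comput. Sci.}, 369:463--469, 2006.

\bibitem{hopf} H.~Hopf. \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege. {\it Comment. Math. Helv.}, 9:303--319, 1937.

\bibitem{KS} N.~Kalinin and M.~Shkolnikov. Sandpile solitons via smoothing of superharmonic functions. arXiv:1711.04285.

\bibitem{LPS} L.~Levine, W.~Pegden, and C.~K.~Smart. Apollonian structure in the Abelian sandpile. {\it Geom. Funct. Anal.}, 26:306--336, 2016.

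\bibitem{lup} E.~Lupercio. The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288.

\end{thebibliography}
\end{document}
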